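\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ab}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\LARGE\bf $Z+n\gamma\to0$ processes at one loop\\[2mm] for any number of photons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We obtain the one-loop Standard Model amplitude for a $Z$ boson and $n\ge3$ photons, with arbitrary polarizations and exact fermion and $W$ masses. It is a sum of scalar integrals whose coefficients follow from one explicit recursion. For $n\ge4$ there are no tadpoles, bubbles or rational terms, and for $n\ge6$ there are no triangles. For $n\ge8$ the amplitude is a sum of scalar pentagons alone, with rational coefficients independent of the loop mass. The result covers the axial coupling, which is the only contribution for even $n$. For massless fermions and one photon of opposite helicity we give a closed dilogarithmic formula for all $n\ge4$.
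\end{abstract}

\section{Introduction}

This article treats the reactions and decays
\begin{equation}
\gamma\gamma\to Z+(n-2)\gamma,\qquad Z\to n\gamma,\qquad n\ge3,
\label{proc}
\end{equation}
at one loop in the Standard Model (SM), keeping all masses.

The case $n=3$ is well known \cite{GM,JT,BM}. Bardin, Kalinovskaya and Uglov \cite{BKU} obtained both of its channels, with all masses, from a single amplitude $Z\gamma\gamma\gamma\to0$. Related four-point amplitudes with massless quarks are known at two loops \cite{GTW}.

With more legs, the integrated analytic results known to us concern on-shell photons in massless QED. Mahlon \cite{Mah} found the amplitudes with at most two negative helicities. All six-photon amplitudes are known \cite{six}, and they have been evaluated numerically with a fermion mass \cite{OPP6}. For off-shell legs and massive loops there are worldline parameter integrals \cite{WL}.

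The closest earlier work is that of Badger, Bjerrum-Bohr and Vanhove \cite{BBV}; see also \cite{BI}. They showed that in massless QED bubbles and rational terms are absent beyond four photons, and triangles beyond six. They traced this to the fast decrease of multi-photon trees, including massive scalar trees, at large momentum. We use the same idea. Their worldline argument also leads from $N$ photons to $N/2$-point integrals, together with dimension-shifted ones.

Our main result, Theorem~\ref{main}, gives the complete amplitude of (\ref{proc}) for every $n$. It allows massive loops of spin $0$, $\frac12$ and $1$, off-shell legs and an axial vertex. For $n=3$ it is another form of the known answer. For $n\ge4$ the SM amplitudes are new to our knowledge, and so is the pure pentagon form, even in QED.

Section~\ref{vac} gives the amplitude with all particles incoming, followed by its proof. Section~\ref{hel} turns to the physical channels and to helicity amplitudes. Section~\ref{tech} lists the steps of an evaluation, and Section~\ref{comp} compares with the literature.

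\section{Building blocks, channel $Z+n\gamma\to0$}\label{vac}

\subsection{Fermionic and bosonic diagrams}

The metric is $(-+++)$. The $N=n+1$ legs $i\in\{1,\dots,n,Z\}$ have incoming momenta $k_i$, polarizations $\varepsilon_i$ and field strengths $f_i=k_i\wedge\varepsilon_i$, where $(V\wedge V')_{\mu\nu}=V_\mu V'_\nu-V_\nu V'_\mu$. For a set $S$ of legs put
\[
k_S=\sum_{i\in S}k_i,\qquad \Lambda_S(\ell)=2\ell\cdot k_S+k_S^2 .
\]
Take commuting parameters $\xi_i$ with $\xi_i^2=0$. For a function $X(x)$, let $X_S$ denote the coefficient of $e^{ik_Sx}\prod_{i\in S}\xi_i$. With $p=-i\partial$ define
\begin{equation}
H=\Pi^2+m^2+\sum_i\xi_iY_ie^{ik_ix},\qquad
\Pi=p+\sum_i\xi_i\varepsilon_ie^{ik_ix}.
\label{H}
\end{equation}
The spin matrix $Y_i=Y(f_i)$ is $0$, $\frac12\gamma^{\mu\nu}f_{i\mu\nu}$ or $2f_i{}^\mu{}_\nu$ for spin $0$, $\frac12$ or $1$, with $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. It is always traceless.

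Let $M_0,M_{1/2},M_1$ be the coefficient of $\prod_i\xi_i$ in $\Tr\ln H$, with loop measure $d^4\ell/(i\pi^2)$ and without the momentum delta function. Thus $M$ is a sum over the cyclic arrangements of the vertices $\varepsilon_i\cdot(2\ell+k_i)+Y_i$ and $2\varepsilon_i\cdot\varepsilon_j$. A diagram with $v$ vertices has the sign $(-1)^{v-1}$. Every diagram has degree of divergence at most $4-N$, and so converges for $n\ge4$. For $n=3$ we use dimensional regularization, and the sum is finite by gauge invariance.

\paragraph{Fermions.} In units of the elementary charge the $Z$ vertex is $\gamma^\mu(v_f-a_f\gamma_5)$, where
\[
v_f=\frac{I^3_f-2Q_fs_W^2}{2s_Wc_W},\qquad a_f=\frac{I^3_f}{2s_Wc_W}.
\]
We square the Dirac operator, as in \cite{BM}. The effective action is $-\frac i2\Tr\ln H$ with $H=\slashed\Pi^2+m^2$. An axial field $B$ changes $H$ at first order by
\[
\{\slashed B\gamma_5,\slashed\Pi\}=\gamma_5\gamma^{\mu\nu}\{\Pi_\mu,B_\nu\}+\gamma_5[\Pi^\mu,B_\mu].
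\]
The last term vanishes for $k_Z\cdot\varepsilon_Z=0$. The axial amplitude $M_5$ is therefore obtained from $M_{1/2}$ by the replacement
\begin{equation}
Y_Z\to0,\qquad \varepsilon_Z^\mu\to{\cal E}^\mu=\gamma_5\gamma^{\mu\nu}\varepsilon_{Z\nu}.
\label{ax}
\end{equation}
Off shell we take (\ref{ax}) as its definition. Charge conjugation changes the sign of every vector leg and keeps that of the axial leg. Hence $M_5=0$ for odd $n$, and $M_0=M_{1/2}=M_1=0$ for even $n$ (Furry's theorem).

\paragraph{Bosons.} We use the background-field Feynman gauge \cite{DWD}, as was done for $n=3$ in \cite{BM}. The charged fields are $W$, the Goldstone boson $\phi$ and two complex ghosts. All have mass $M_W$ and kinetic operators (\ref{H}). The $Z$ coupling is $c_W/s_W$ for $W$ and the ghosts, and $(c_W^2-s_W^2)/(2s_Wc_W)$ for $\phi$. There is no $\gamma W\phi$ vertex, so the $ZW\phi$ vertex cannot occur in a loop with one $Z$. There are no reducible graphs, since photons couple only to charged fields.

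The SM amplitude is then
\begin{equation}
{\cal A}=\frac{(4\pi\alpha)^{N/2}}{16\pi^2}\,\bigl({\cal A}^{\rm f}+{\cal A}^{\rm b}\bigr),
\label{SM}
\end{equation}
\begin{align*}
{\cal A}^{\rm f}&=\frac12\sum_fN_c^fQ_f^n\,\bigl[v_fM_{1/2}(m_f)-a_fM_5(m_f)\bigr],\\
{\cal A}^{\rm b}&=-\frac{c_W}{s_W}M_1(M_W)+\frac{1+2c_W^2}{2s_Wc_W}M_0(M_W).
\end{align*}

\subsection{The covariant amplitude}

Define scalars $\tau_S$, vectors $u_S$ and matrices $\sigma_S,\chi_S$, all functions of $\ell$, by
\begin{align}
\tau_i&=\varepsilon_i\cdot(2\ell+k_i),& u_i&=\varepsilon_i-k_i\tau_i/\Lambda_i,\nonumber\\
\tau_S&=\sum_{A\sqcup B=S}u_A\cdot u_B,& u_S&=-k_S\tau_S/\Lambda_S\quad(|S|\ge2),\label{rec}\\
\sigma_S&=\sum_{i\in S}Y_i\chi_{S\setminus i}+2\sum_{A\sqcup B=S}(u_A\cdot k_B)\chi_B,&
\chi_S&=-\sigma_S/\Lambda_S,\quad\chi_\emptyset=1.\nonumber
\end{align}
The sums over $A\sqcup B$ run over ordered pairs of non-empty sets. For $M_5$ put $\varepsilon_Z=Y_Z=0$ in (\ref{rec}) and, when $S=S'\sqcup\{Z\}$, add to $\sigma_S$ the terms
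\begin{equation}
{\cal E}\cdot(2\ell+k_Z+2k_{S'})\,\chi_{S'}+2\sum_{\emptyset\ne A\subseteq S'}{\cal E}\cdot u_A\,\chi_{S'\setminus A}.
\label{recax}
\end{equation}
The building block is $T_S=\tau_S+\sigma_S$. It does not contain $m$.

Let $P=(S_1,\dots,S_r)$ be a cyclically ordered partition of the legs into $r=|P|$ blocks. Put $q_0=0$ and $q_j=k_{S_1}+\dots+k_{S_j}$. For $r=1,\dots,5$ the scalar integral
\[
\int\frac{d^4\ell}{i\pi^2}\prod_{j=0}^{r-1}\frac1{(\ell+q_j)^2+m^2-i0}
\]
is denoted by $A_0,B_0,C_0,D_0,E_0$. The equations $(\ell+q_j)^2=\ell^2$ define an affine space $\ell_P+W_P$. Here $\ell_P$ lies in the span of the $q_j$, and $W_P$ is the complex orthogonal complement of that span, of dimension $5-r$. On this space put
\begin{equation}
{\cal C}_P(\ell)=(-1)^{r-1}\tr\bigl[T_{S_r}(\ell+q_{r-1})\cdots T_{S_2}(\ell+q_1)\,T_{S_1}(\ell)\bigr].
\label{cut}
\end{equation}

Set $\rho=-m^2-\ell_P^2$, and let $[t^j]$ denote a Laurent coefficient at $t=\infty$. For $r=4$ choose $w\in W_P$ with $w^2=1$. For $r=3$ choose null $w_\pm\in W_P$ with $2w_+\cdot w_-=1$. Following the methods of \cite{cuts}, define
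\begin{align}
e_P&={\cal C}_P(\ell_P),&&r=5,\label{e}\\
d_P&=\sum_{j\ge0}\rho^j\,[t^{2j}]\,{\cal C}_P(\ell_P+tw),&&r=4,\label{d}\\
c_P&=\frac12\sum_\pm[t^0]\,{\cal C}_P(\ell_P+tw_\pm+\rho w_\mp/t),&&r=3.\label{c}
\end{align}

Two more quantities are needed, for $n=3$ only. The first is
\begin{equation}
R=-\frac12\sum_{|P|=3}\frac{\partial c_P}{\partial m^2}-\frac1{12}\sum_{|P|=4}\frac{\partial^2d_P}{\partial(m^2)^2}.
\label{R}
\end{equation}
The second, for $r=2$, is the constant $b_P$ in the partial fraction expansion
\begin{equation}
\lim_{t\to\infty}{\cal C}_P(\ell_P+tw)=b_P+\sum_{A,\pm}\sum_{j=1}^2\beta_{A\pm j}\Bigl(\frac{w\cdot w^A_\pm}{w\cdot k_A}\Bigr)^j
\label{b}
\end{equation}
on the conic of null directions $w\in W_P$. Here $A$ runs over the non-empty proper subsets of a block, up to complement in the block, and $w^A_\pm$ are the null directions in $W_P$ orthogonal to $k_A$. Each ratio has one simple pole, at $w=w^A_\mp$. These poles are distinct, so the expansion is unique.

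We call the momenta \emph{generic} if, for every ordering of the legs, the $N$ partial sums $q$ obey two conditions:
\begin{itemize}
\item the differences of any three, four or five of them have a non-zero Gram determinant;
\item no $\ell$ makes six of the numbers $(\ell+q)^2$ equal.
\end{itemize}

\begin{theorem}\label{main}
Let $M$ be $M_0$, $M_{1/2}$ or $M_1$ for odd $n\ge3$, and $M_5$ for even $n\ge4$. For $m>0$, any polarizations and generic momenta, on or off shell,
\begin{equation}
\begin{split}
M={}&\sum_{|P|=5}e_PE_0(P)+\sum_{|P|=4}d_PD_0(P)+\sum_{|P|=3}c_PC_0(P)\\
&+\delta_{n3}\Bigl\{\sum_{|P|=2,\ q_1^2\ne0}b_P\bigl[B_0(q_1^2)-B_0(0)\bigr]+R\Bigr\}.
\end{split}
\label{master}
\end{equation}
The coefficients depend on $m^2$ as follows:
\begin{center}
\begin{tabular}{c|cccc}
$n$&$e_P$&$d_P$&$c_P$&$b_P,\ R$\\\hline
$3$&absent&quadratic&linear&constant\\
$4,5$&constant&linear&constant&absent\\
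$6,7$&constant&constant&$0$&absent\\
$\ge8$&constant&$0$&$0$&absent
\end{tabular}
\end{center}
\end{theorem}

For $n\ge8$, therefore, one set of rational coefficients $e_P$ serves all fermions, from the electron to the top quark. For odd $n$ the theorem also gives the off-shell $N$-photon amplitude of massive scalar and spinor QED.

A scalar pentagon is the sum of its five boxes, each multiplied by the mean of the omitted propagator over the two points where the other four denominators vanish \cite{NV,OPP}. By (\ref{id}) below, the first two sums in (\ref{master}) can thus be replaced by
\begin{equation}
\sum_{|P|=4}\bar d_PD_0(P),\qquad \bar d_P=\frac12\sum_\pm{\cal C}_P(\ell_P\pm\sqrt\rho\,w).
\label{box}
\end{equation}
For $n\ge6$ this is the whole amplitude.

\subsection{Building blocks at large momentum}

\begin{lemma}\label{tree}
If $\Lambda_S(\ell)=0$, then $T_S(\ell)$ is the sum of all open chains of vertices with legs $S$ and initial momentum $\ell$. The internal line that follows the legs $A$ contributes $-1/\Lambda_A$.
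\end{lemma}

\begin{proof}
Treat the $k_i$ as independent and solve $(H-\ell^2-m^2)e^{i\ell x}U=0$ with $U_\emptyset=1$. Iteration shows that the sum of chains is $-\Lambda_SU_S$.

Now write $U=e^\varphi\chi$ with a scalar $\varphi$, and put $u=p\varphi+\sum_i\xi_i\varepsilon_ie^{ik_ix}$ and $Y=\sum_i\xi_iY_ie^{ik_ix}$. In the vector case let $\nabla=p$. In the axial case omit $Z$ from these sums and let $\nabla=p+\xi_Z{\cal E}e^{ik_Zx}$. The equation for $U$ holds if
\begin{equation}
(2\ell+p)\cdot u+u\cdot u=0,\qquad 2(\ell+u)\cdot\nabla\chi+\nabla^2\chi+Y\chi=0.
\label{ric}
\end{equation}
The components of (\ref{ric}) are (\ref{rec}) and (\ref{recax}), with $\varphi_S=-\tau_S/\Lambda_S$. Finally, $U_S$ equals $\varphi_S+\chi_S$ plus products of lower components, which have no denominator $\Lambda_S$. So $-\Lambda_SU_S=T_S$ at $\Lambda_S=0$. This includes the case $k_S=0$.
\end{proof}

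Put $\nu=N$ in the vector case and $\nu=N+1$ in the axial case. The four rows of the table correspond to $\nu=4$, $6$, $8$ and $\nu\ge10$.

\begin{lemma}\label{large}
Let $\ell=tw+O(1)$ stay in $\ell_P+W_P$ as $t\to\infty$. Suppose that $w\cdot k_A\ne0$ for every non-empty proper subset $A$ of a block. Then
\begin{equation}
{\cal C}_P(\ell)=t^{2r-\nu}\bigl[\hat{\cal C}_P(w)+O(1/t)\bigr],
\label{scal}
\end{equation}
where $\hat{\cal C}_P$ does not depend on the $O(1)$ part of $\ell$.
\end{lemma}

\begin{proof}
Every denominator is $\Lambda_A=2t\,w\cdot k_A+O(1)$. Induction on $|S|$ in (\ref{rec}) gives
\[
\tau_S=O(t^{2-|S|}),\qquad u_S,\ \sigma_S=O(t^{1-|S|}),\qquad \chi_S=O(t^{-|S|}),
\]
where $u_S$ and $\chi_S$ are needed only for proper subsets of a block. A hat will denote the coefficient of the stated power. These coefficients obey a recursion involving only $w$ and the external data. In the vector case this proves (\ref{scal}), with
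\begin{equation}
\hat{\cal C}_P=(-1)^{r-1}(\tr1)\prod_j\hat\tau_{S_j}.
\label{hatV}
\end{equation}

In the axial case, for $S\ni Z$, the same induction gives $\tau_S=u_S=0$, $\sigma_S=O(t^{2-|S|})$ and $\chi_S=O(t^{1-|S|})$. We must gain one more power in the trace. Put $\Omega=\chi^{-1}\nabla\chi$ and $\theta=\tr\ln\chi$. The second equation in (\ref{ric}) becomes
\[
(2\ell+2u+p)\cdot\Omega+\Omega\cdot\Omega+\chi^{-1}Y\chi=0 .
\]
Since $Y$ and ${\cal E}$ are traceless, $\tr\Omega=p\theta$, and the trace of this equation is
\begin{equation}
-\Lambda_S\theta_S=\vartheta_S\equiv\sum_{A\sqcup B=S}\bigl[2(u_A\cdot k_B)\theta_B+\tr\Omega_A\cdot\Omega_B\bigr].
\label{theta}
\end{equation}
For $Z\notin A$, both $\Omega_A$ and $\theta_A$ are $O(t^{-|A|})$. For $Z\in A$ we have $\Omega_A=O(t^{1-|A|})$. Starting from $\theta_Z=0$, induction in (\ref{theta}) gives $\vartheta_S=O(t^{1-|S|})$ and $\theta_S=O(t^{-|S|})$ for $S\ni Z$.

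Now $\theta_S$ equals $\tr\chi_S$ plus products of lower components. Hence $\tr\sigma_S=\vartheta_S$ at $\Lambda_S=0$. Let $Z\in S_1$ and expand (\ref{cut}). A term either contains $\tr\sigma_{S_1}$, or has $\sigma$ in place of $\tau$ in another block. In both cases it is $O(t^{2r-N-1})$, and
\begin{equation}
\hat{\cal C}_P=(-1)^{r-1}\Bigl[\hat\vartheta_{S_1}\prod_{j\ne1}\hat\tau_{S_j}
+\sum_{l\ne1}\tr(\hat\sigma_{S_1}\hat\sigma_{S_l})\prod_{j\ne1,l}\hat\tau_{S_j}\Bigr].
\label{hatA}
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first take the legs off shell, with $k_A^2\ne0$ for every non-empty proper set $A$, and let ${\rm Im}\,m^2<0$.

\paragraph{Step 1: one diagram.} We use the integrand reduction of \cite{OPP} in the following form. A diagram has denominators $D_j=(\ell+q_j)^2+m^2$ and a polynomial numerator ${\cal N}(\ell)$ free of $m$. Then
\begin{equation}
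\frac{{\cal N}}{\prod_jD_j}=\sum_{1\le|J|\le5}\frac{\Delta_J(\ell_\perp;m^2)}{\prod_{j\in J}D_j}+\text{polynomial}.
\label{opp}
\end{equation}
The subset $J$ of propagators defines a partition $P$, and $\ell_\perp$ is the projection on $W_P$ of the momentum of any line in $J$. Each $\Delta_J$ is a harmonic polynomial in $\ell_\perp$ and a polynomial in $m^2$. For $|J|=5$ it is a constant free of $m$.

To see this, take six denominators. Their five differences are affine functions of $\ell$ without a common zero, so a linear combination of them equals $1$. Repeated use of this relation leaves at most five denominators.

Next proceed downwards in $|J|$. The components of $\ell$ orthogonal to $W_P$ are affine functions of the differences of the $D_j$, $j\in J$. Also $\ell_\perp^2\equiv\rho$ modulo these $D_j$. For $|J|\le4$, write the remaining polynomial in $\ell_\perp$ as a sum of powers of $\ell_\perp^2$ times harmonic polynomials, and replace $\ell_\perp^2$ by $\rho$. All terms left over cancel a denominator. This proves (\ref{opp}).

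\paragraph{Step 2: the sum of diagrams.} Let $\Delta_P$ be the sum of $\Delta_J$ over all diagrams and subsets $J$ that define $P$. Multiply (\ref{opp}) by $\prod_{j\in J}D_j$, set these $D_j$ to zero, and sum. The left side factorizes into the chains of Lemma~\ref{tree}. Thus, for $\ell\in\ell_P+W_P$ and $\ell_\perp^2=\rho$,
\begin{equation}
{\cal C}_P(\ell)=\Delta_P+\sum_{P'}\frac{\Delta_{P'}}{\Lambda\cdots\Lambda}.
\label{id}
\end{equation}
The sum runs over all ways of cutting $P$ further into a partition $P'$ with $|P'|\le5$. There are $|P'|-r$ factors $\Lambda_A$, each linear in $\ell$. The identity holds for all complex $m^2$.

\paragraph{Step 3: pentagons, boxes and triangles.} For $r=5$ take $m^2=-\ell_P^2$. Then (\ref{id}) reads $\Delta_P=e_P$.

For $r=4$ take $\ell_\perp=tw$ and $\rho=t^2$. Genericity gives $w\cdot k_A\neq0$, so the pentagon terms vanish at infinity. The polynomial part of ${\cal C}_P$ is therefore $\Delta_P$, which has the form $\Delta_P(0;m^2)+t\,\tilde d(m^2)$. Its even part gives $\Delta_P(0;m^2)=d_P$. By Lemma~\ref{large} its degree in $m^2$ is at most $4-\nu/2$, and it vanishes for $\nu\ge10$.

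For $r=3$ fix $m$ and take $\ell_\perp=tw_\pm+\rho w_\mp/t$. The projection of $k_A$ on $W_P$ is not null, so $w_\pm\cdot k_A\ne0$. Pentagon terms tend to zero. A box term tends to $\tilde d\,(w'\cdot w_\pm)/(2k_A\cdot w_\pm)$, where $w'\in W_P$ is orthogonal to $k_A$. Its two limits are opposite, because
\[
(w'\cdot w_+)(k_A\cdot w_-)+(w'\cdot w_-)(k_A\cdot w_+)=\tfrac12\,w'\cdot k_A=0 .
\]
A harmonic polynomial on $W_P$ is a constant plus pure powers of $w_+\cdot\ell$ and of $w_-\cdot\ell$. These powers have no $t^0$ term. Hence $\Delta_P(0;m^2)=c_P$.

If $\nu\ge6$, then $\Delta_P$ is bounded in both limits, so it is the constant $c_P$. This equals $\frac12\sum_\pm\hat{\cal C}_P(w_\pm)$ for $\nu=6$ and zero for $\nu\ge8$. If $\nu=4$, both ${\cal C}_P$ and $\Delta_P$ have degree at most two in $\ell_\perp$, so $c_P$ is linear in $\rho$.

\paragraph{Step 4: bubbles and tadpoles for $n\ge4$.} Let $r\le2$. The null cone of $W_P$ is irreducible and spans $W_P$, so a generic null $w$ has all $w\cdot k_A\neq0$. Take $\ell_\perp=tw+\rho\bar w/t$ with $\bar w^2=0$ and $2w\cdot\bar w=1$.

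By Lemma~\ref{large}, ${\cal C}_P\to0$. Triangle and pentagon terms have constant numerators and tend to zero. Box terms have linear numerators and at least two denominators, so they also tend to zero. For $r=2$ this gives $\Delta_P\to0$. The top homogeneous part of $\Delta_P$ then vanishes on the null cone, and is divisible by $\ell_\perp^2$. A harmonic polynomial with this property is zero. Hence $\Delta_P\equiv0$ for all $m^2$. With the bubbles gone, the same argument applies to $r=1$.

\paragraph{Step 5: integration.} Individual terms of (\ref{opp}) may diverge, so we integrate in $4-2\epsilon$ dimensions. The numerators ${\cal N}$ contain only the four-dimensional part of $\ell$. The remaining part $\mu$ enters through the replacement $m^2\to m^2+\mu^2$.

The polynomial term integrates to zero, and a harmonic numerator may be replaced by its value at $\ell_\perp=0$. As $\epsilon\to0$, the box with numerator $\mu^2$ gives $0$, the box with $\mu^4$ gives $-\frac16$, and the triangle with $\mu^2$ gives $-\frac12$. For $n\ge4$ only the first of these occurs, which proves (\ref{master}) off shell. For $n=3$ the other two give (\ref{R}).

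\paragraph{Step 6: bubbles and tadpoles for $n=3$.} For $r=2$, all terms of (\ref{id}) other than $\Delta_P$ are now $O(t)$. The argument of Step 4 shows that $\Delta_P$ has degree at most one.

Take $\ell_\perp=tw\pm x$ with $w^2=w\cdot x=0$ and $x^2=\rho$, and average the $t^0$ term of (\ref{id}) over the sign. The left side gives $\hat{\cal C}_P(w)$, and $\Delta_P$ gives $\Delta_P(0;m^2)$. The boxes and the constant triangle numerators give zero. A triangle term $(w^A_\pm\cdot\ell)^j/\Lambda_A$ with $j=1,2$ gives a constant multiple of $(w\cdot w^A_\pm/w\cdot k_A)^j$, since its $t^0$ term is at most linear in $x$. This proves (\ref{b}), with $b_P=\Delta_P(0;m^2)$ independent of $m$.

The tadpole coefficient is a polynomial $a(m^2)$. Ultraviolet finiteness requires $\sum_Pb_P=m^2a(m^2)$, so both sides vanish. This gives (\ref{master}) off shell.

\paragraph{Step 7: the mass shell.} For real momenta and ${\rm Im}\,m^2<0$ all integrals are continuous in the momenta. At generic momenta so are $e_P,d_P,c_P,R$, and $b_P$ when $q_1^2\ne0$. This settles $n\ge4$.

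For $n=3$ there remain the terms $b_P[B_0(q_1^2)-B_0(0)]$ with $q_1^2\to0$. Their sum has a limit, because all other terms do. Along an analytic path $b_P$ has a pole of finite order, while the bracket is a power series in $q_1^2/m^2$. The limit is thus a polynomial in $1/m^2$ without constant term. Both $M$ and the other terms have at most logarithmic mass singularities, so this polynomial is zero. Letting ${\rm Im}\,m^2\to0$ completes the proof. \qed

\medskip
Almost all physical momenta are generic. Each condition is algebraic and concerns a partition into $r\le6$ blocks, so it is enough to satisfy it once. The $r-1$ blocks without $Z$ can carry arbitrary null momenta, and two, three or four general null vectors have a non-zero Gram determinant. For $r=6$, five points fix $\ell$, and $\ell+q_4\ne0$ when $q_4^2\ne0$. The sixth point would require $k\cdot(\ell+q_4)=0$, which fails for a general null $k=q_5-q_4$.

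\section{Physical channels, helicity amplitudes}\label{hel}

Each channel of (\ref{proc}) follows from (\ref{SM}) by $k_i\to-k_i$ and $\varepsilon_i\to\varepsilon_i^*$ for the outgoing particles. With sums over polarizations and the usual phase space $d\Phi$,
\[
d\sigma=\frac{\sum|{\cal A}|^2}{8s\,(n-2)!}\,d\Phi^{(n-1)},\qquad
d\Gamma=\frac{\sum|{\cal A}|^2}{6M_Z\,n!}\,d\Phi^{(n)},
\]
where $\sqrt s$ is the collision energy.

For two helicity families the answer simplifies further. We normalize spinors by $2(\lambda\tilde\lambda)\cdot(\kappa\tilde\kappa)=\ab{\lambda\kappa}[\tilde\lambda\tilde\kappa]$ and put
\[
k_a=\lambda_a\tilde\lambda_a,\qquad
\varepsilon_a^+=\sqrt2\,\frac{\eta\tilde\lambda_a}{\ab{\eta a}},\qquad
\varepsilon_a^-=\sqrt2\,\frac{\lambda_a\tilde\eta}{[a\tilde\eta]}.
\]
To the bivector $g=\kappa\tilde\kappa\wedge\omega\tilde\omega$ we assign
\[
F^g_{ij}=\tfrac12[\tilde\kappa\tilde\omega]\bigl(\ab{\kappa i}\ab{\omega j}+\ab{\kappa j}\ab{\omega i}\bigr),
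\]
and extend this linearly. Write $F^Z$ and $F^1$ for $g=f_Z$ and $g=f_1$. If photon $1$ has negative helicity, $F^1_{ij}=\sqrt2\ab{1i}\ab{1j}$. The Dirac matrices $Y_a$ of positive-helicity photons vanish on one chirality. Let $h=\pm1$ be the value of $\gamma_5$ there.

\begin{theorem}\label{helth}
Let $n\ge4$, and let the $Z$ boson have any polarization with $k_Z\cdot\varepsilon_Z=0$.

(a) For even $n$ and photons of equal helicity, ${\cal A}=0$ for all masses.

(b) For helicities $(1^-,2^+,\dots,n^+)$ and $m\to0$, the amplitude $M_{1/2}$ for odd $n$, and $-hM_5$ for even $n$, tends to
\begin{equation}
2^{(n+4)/2}\sum_{\substack{i,j=2\\i\ne j}}^n\frac{\ab{1i}^2F^Z_{jj}}{\ab{ij}^4}
\prod_{a\in I_{ij}}\frac{\ab{ij}}{\ab{ia}\ab{aj}}\sum_{B\subseteq I_{ij}}(-1)^{|B|}L_{ijB}.
\label{mhv}
\end{equation}
Here $I_{ij}=\{2,\dots,n\}\setminus\{i,j\}$. With $K=k_1+k_B$, $K'=-K-k_i-k_j$, $x=(K+k_i)^2$ and $y=(K+k_j)^2$,
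\[
L_{ijB}={\rm Li}_2\Bigl(1-\frac{K^2K'^2}{xy}\Bigr)-\frac12\ln^2\frac xy
-\sum_{z=x,y}\Bigl[{\rm Li}_2\Bigl(1-\frac{K^2}z\Bigr)+{\rm Li}_2\Bigl(1-\frac{K'^2}z\Bigr)\Bigr].
\]
This function is continued from positive invariants by giving each of them the imaginary part $-i0$.
\end{theorem}

\begin{proof}
The operator $\slashed\Pi+\slashed B\gamma_5$ reverses chirality, so the two chiral blocks of $H$ have the form $H_+=Q\bar Q+m^2$ and $H_-=\bar QQ+m^2$. Since $\bar QH_+^{-1}=H_-^{-1}\bar Q$, the variations of $\Tr\ln H_\pm$ agree. Cyclicity of the trace is legitimate because the diagrams converge.

We may therefore take twice the block $\gamma_5=h$, a device familiar from self-dual backgrounds \cite{BCCL}. In case (a) with positive helicities, the only matrix in this block is ${\cal E}$, whose trace is zero. For negative helicities use the other block. This proves (a).

The proof of Theorem~\ref{main} applies to a single block, where $Y$ and ${\cal E}$ are still traceless. For (b) we use the form (\ref{box}). At almost all momenta its coefficients are regular at $m^2=0$. The integrals grow only logarithmically, so we may set $m=0$ in the coefficients.

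\emph{Surviving cuts.} For null $\ell=\lambda\tilde\lambda$ and a positive-helicity photon,
\[
\varphi_a=-\frac{\sqrt2\ab{\eta\lambda}}{\ab{\eta a}\ab{a\lambda}},\qquad
u_a=-\frac{\sqrt2\,\lambda\tilde\lambda_a}{\ab{a\lambda}} .
\]
Thus $u_a\cdot u_b=0$, and $T_S=0$ for any block made of two or more such photons. The same holds for $\hat\tau_S$ and $\hat\sigma_S$ at null $w$. This removes all triangles without a light-like leg.

In a box, at least two blocks must then be single positive-helicity photons. Two such blocks $i,j$ cannot be adjacent. The momentum between them would be proportional to $\lambda_i\tilde\lambda_j$ or $\lambda_j\tilde\lambda_i$, and $\tau_j$ or $\tau_i$ would vanish. So
\[
P=(i,\ Z\cup B',\ j,\ 1\cup B),\qquad B\sqcup B'=I_{ij}.
\]

Split every vector as $V=V^{(i)}+V^{(j)}$, where the two parts have undotted spinors $\lambda_i$ and $\lambda_j$. Put $\check V=V^{(j)}-V^{(i)}$. Only one solution of the cut has $\tau_i\tau_j\ne0$. On it the momenta before and after the $Z$ block are $\ell=-K'^{(i)}$ and $\ell'=K'^{(j)}$, and
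\[
\tau_i\tau_j=\frac{8(K'\cdot\lambda_j\tilde\lambda_i)(K'\cdot\lambda_i\tilde\lambda_j)}{\ab{ij}^2}=\frac{2\delta}{\ab{ij}^2},
\qquad\delta=xy-K^2K'^2 .
\]

\emph{The other two blocks.} The chains before and after the $Z$ vertex sum to $e^{\varphi}$ and $e^{-\varphi'}$, where the prime refers to $\ell'$. Both exponents are linear in the $\xi_a$. For the vector coupling, $T_{Z\cup B'}$ is therefore the $B'$ component of
\[
e^{\varphi-\varphi'}\bigl[\varepsilon_Z\cdot(\ell+\ell'+u+u')+Y_Z\bigr].
\]
The Schouten identity gives $s_a\equiv\varphi_a-\varphi'_a=\sqrt2\ab{ij}/(\ab{ia}\ab{aj})$. From $u_a-u_a'=s_ak_a$ we get $u_a+u'_a=-s_a\check k_a$. Also $\ell+\ell'=\check K'$ and $\varepsilon_Z\cdot\check k_Z=F^Z_{ij}/\ab{ij}$. Hence
\[
T_{Z\cup B'}=\prod_{a\in B'}s_a\,\Bigl[\frac{F^Z_{ij}}{\ab{ij}}+Y_Z\Bigr],\qquad
T_{1\cup B}=\prod_{a\in B}(-s_a)\,\Bigl[-\frac{F^1_{ij}}{\ab{ij}}+Y_1\Bigr].
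\]
For the axial coupling the first bracket becomes $hY(g)$ with $g=\check k_Z\wedge\varepsilon_Z$. This bivector has $F^g_{ii}=F^Z_{ii}$, $F^g_{jj}=-F^Z_{jj}$ and $F^g_{ij}=\ab{ij}\,k_Z\cdot\varepsilon_Z=0$.

For any bivector $g$,
\[
\tr Y_1Y(g)=-2f_1^{\mu\nu}g_{\mu\nu}
=-\frac{F^1_{ii}F^g_{jj}+F^1_{jj}F^g_{ii}-2F^1_{ij}F^g_{ij}}{\ab{ij}^2}.
\]
Including both chiralities, the box coefficient of $M_{1/2}$ (upper sign) or $-hM_5$ (lower sign) is
\begin{equation}
\bar d_P=\frac{2\delta\,(-1)^{|B|}}{\ab{ij}^4}\bigl(F^1_{ii}F^Z_{jj}\pm F^1_{jj}F^Z_{ii}\bigr)\prod_{a\in I_{ij}}s_a .
\label{dmhv}
\end{equation}
Under $i\leftrightarrow j$ the product changes by $(-1)^{n-3}$. The two terms thus contribute equally to the sum over $i\neq j$.

\emph{The limit $m\to0$.} A box is a combination of its triangles and of the six-dimensional box, which is finite at $m=0$. For the present boxes the result of \cite{BDK} reads
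\[
\delta\,D_0=2L_{ijB}+(\text{triangles with a light-like leg})+o(1).
\]
With (\ref{dmhv}), the first term gives (\ref{mhv}).

A triangle with external invariants $0,z,z'$ equals $[G(z)-G(z')]/(z-z')$. Here $G(0)=0$, and $G(z)=\frac12\ln^2(z/m^2)+o(1)$ for $z\ne0$. All remaining terms therefore add up to $\sum_A\gamma_A\ln^2(k_A^2/m^2)$, with rational $\gamma_A$ and with $A$ running over sets of at least two photons.

The fermion loop has no soft or collinear divergence, because $\slashed\ell\slashed\varepsilon_a(\slashed\ell+\slashed k_a)$ vanishes for $\ell\parallel k_a$ \cite{NS}. This argument does not depend on the $Z$ vertex. The coefficient of $\ln m^2$ must then vanish, so $\sum_A\gamma_A\ln k_A^2=0$. The $k_A^2$ are pairwise coprime polynomials in the spinors, so their logarithms are linearly independent over the rational functions. Hence every $\gamma_A$ is zero.
\end{proof}

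\section{Technical description of the evaluation}\label{tech}

For $n\ge4$ the amplitude at a phase space point is obtained as follows.
\begin{enumerate}
\item For each partition into four blocks, find $w$ and
\[
\ell_P=-\tfrac12\sum_{a,b}q_a\,({\cal G}^{-1})_{ab}\,q_b^2,\qquad{\cal G}_{ab}=q_a\cdot q_b .
\]
\item Run (\ref{rec}) and (\ref{recax}) at $\ell_P\pm\sqrt\rho\,w$, and form $\bar d_P$ from (\ref{box}).
\item For $n=4,5$ add the triangles. Their coefficients are $\frac12\sum_\pm\hat{\cal C}_P(w_\pm)$, with (\ref{hatA}) and (\ref{hatV}) respectively.
\item Insert the functions $C_0$ and $D_0$ \cite{tHV} and sum over the loop particles in (\ref{SM}).
\end{enumerate}
A block $S$ costs $O(3^{|S|})$ operations, so all coefficients together cost $O(6^N)$. No tensor reduction or subtraction between cuts is needed.

The first new case, $Z\to4\gamma$ or $\gamma\gamma\to Z\gamma\gamma$, involves 30 distinct boxes and 25 triangles. Its box coefficients need only the blocks
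\begin{align*}
T_a&=2\varepsilon_a\cdot\ell+Y_a,\qquad T_Z={\cal E}\cdot(2\ell+k_Z),\\
T_{ab}&=2u_a\cdot u_b-\frac{(Y_a+2u_a\cdot k_b)Y_b}{\Lambda_b}-\frac{(Y_b+2u_b\cdot k_a)Y_a}{\Lambda_a},\\
T_{Za}&=2{\cal E}\cdot u_a-\frac{(Y_a+2u_a\cdot k_Z)T_Z}{\Lambda_Z}-\frac{(T_Z+2{\cal E}\cdot k_a)Y_a}{\Lambda_a}.
\end{align*}
As in any reduction to scalar integrals, single coefficients have spurious poles at non-generic momenta. There the sum has to be taken as a limit.

\section{Comparison with known results}\label{comp}

\paragraph{Many photons.} Replace $Z$ by an on-shell photon of negative helicity, so that $F^Z_{jj}=\sqrt2\ab{Zj}^2$. For a fermion of unit charge, (\ref{SM}) and (\ref{mhv}) give the overall factor $(8\pi\alpha)^{N/2}/(8\pi^2)$. The eikonal identity turns the products over $B$ and $B'$ into sums over orderings. The result is Mahlon's formula, Eqs.~(5) and (6) of the second paper in \cite{Mah}, with the same normalization up to a phase convention. Equation (\ref{mhv}) extends it to a massive leg of any polarization and to the axial coupling.

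\paragraph{Four legs.} To test (\ref{b}), take four on-shell photons with helicities $(--++)$, a scalar loop and the $t$-channel bubble. In the rest frame of one pair, with its photons along the $z$ axis, $\hat\tau=2X^2$ with $X=(w_x+iw_y)/w_z$. The other pair, at angle $\Theta$, gives $2X'^2$, where
\[
XX'=1+(X+X')\tan\frac\Theta2 .
\]
The constant term of $X^2X'^2$ is $1+2\tan^2(\Theta/2)=(u-t)/s$ in Mandelstam variables. Up to a phase, $b_P=4(t-u)/s$. This gives the familiar coefficient $4\alpha^2(t-u)/s$ of $\ln(t/u)$ in scalar light-by-light scattering.

\section{Conclusions}

The all-mass one-loop amplitude $Z\gamma\gamma\gamma\to0$ has been extended to any number of photons, for all polarizations and for both the vector and the axial coupling. The answer is given by (\ref{SM}) and (\ref{master}). Bubbles and rational terms occur only at $n=3$, and triangles only for $n\le5$. From $n=8$ on, the whole mass dependence is carried by scalar pentagons.

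For even $n$ the equal-helicity amplitude vanishes. With one opposite helicity the massless fermion loop is given by (\ref{mhv}). All results are analytic, and the numerical integration over phase space is not treated here.

\begin{thebibliography}{99}
\bibitem{GM} E.W.N.~Glover and A.G.~Morgan, Z. Phys. C60 (1993) 175.
\bibitem{JT} G.~Jikia and A.~Tkabladze, Phys. Lett. B332 (1994) 441.
\bibitem{BM} Z.~Bern and A.G.~Morgan, Phys. Rev. D49 (1994) 6155, hep-ph/9312218.
\bibitem{BKU} D.~Bardin, L.~Kalinovskaya and E.~Uglov, arXiv:1212.3105.
\bibitem{GTW} T.~Gehrmann, L.~Tancredi and E.~Weihs, JHEP 04 (2013) 101.
\bibitem{Mah} G.~Mahlon, Phys. Rev. D49 (1994) 2197, hep-ph/9311213; G.~Mahlon, hep-ph/9412350.
\bibitem{six} T.~Binoth, G.~Heinrich, T.~Gehrmann and P.~Mastrolia, Phys. Lett. B649 (2007) 422; C.~Bernicot and J.-Ph.~Guillet, arXiv:0711.4713.
\bibitem{OPP6} G.~Ossola, C.G.~Papadopoulos and R.~Pittau, JHEP 07 (2007) 085.
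\bibitem{WL} N.~Ahmadiniaz, C.~Lopez-Arcos, M.A.~Lopez-Lopez and C.~Schubert, arXiv:2012.11791; X.~Feal, A.~Tarasov and R.~Venugopalan, arXiv:2603.25962.
\bibitem{BBV} S.~Badger, N.E.J.~Bjerrum-Bohr and P.~Vanhove, arXiv:0811.3405.
\bibitem{BI} R.H.~Boels and R.S.~Isermann, arXiv:1110.4462.
\bibitem{DWD} A.~Denner, G.~Weiglein and S.~Dittmaier, Nucl. Phys. B440 (1995) 95.
\bibitem{cuts} R.~Britto, F.~Cachazo and B.~Feng, Nucl. Phys. B725 (2005) 275; D.~Forde, Phys. Rev. D75 (2007) 125019; S.~Badger, JHEP 01 (2009) 049.
\bibitem{NV} W.L.~van Neerven and J.A.M.~Vermaseren, Phys. Lett. B137 (1984) 241.
\bibitem{OPP} G.~Ossola, C.G.~Papadopoulos and R.~Pittau, Nucl. Phys. B763 (2007) 147; W.T.~Giele, Z.~Kunszt and K.~Melnikov, JHEP 04 (2008) 049.
\bibitem{BCCL} L.S.~Brown, R.D.~Carlitz, D.B.~Creamer and C.~Lee, Phys. Rev. D17 (1978) 1583.
\bibitem{BDK} Z.~Bern, L.~Dixon and D.A.~Kosower, Nucl. Phys. B412 (1994) 751.
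\bibitem{NS} Z.~Nagy and D.E.~Soper, Phys. Rev. D74 (2006) 093006.
\bibitem{tHV} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B153 (1979) 365.
\end{thebibliography}

\end{document}
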